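\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Imag}{Im}

\title[Recovery of Time-Dependent Coefficients by Free Wave Packets]{Recovery of a Time-Dependent Hermitian Connection and Potential by Free Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tetlow's theorem that the Dirichlet-to-Neumann map of the dynamic Schr\"odinger equation determines a time-dependent Hermitian connection and potential up to gauge. The manifold is either a simple surface, or has dimension at least three, strictly convex boundary and a strictly convex function. The original reduction to a ray transform uses Gaussian beams. We use instead one solution of the free scalar equation, multiplied by vectors which depend only on time. The estimates needed are the basic $L^2$ energy inequality and Gr\"onwall's lemma.
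\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $m\geq2$, its boundary is non-empty with outward unit normal $\nu$, and $T>0$. A \emph{pair} $(A,V)$ consists of a $1$-form $A$ on $M$ with values in the skew-Hermitian $n\times n$ matrices and a function $V$ with values in the Hermitian ones, both depending smoothly on $(t,x)\in(0,T)\times M$. The connection $\nabla^A=d+A$ on $M\times\C^n$ has the Laplacian
\begin{equation}\label{lap}
\Delta_A=-(\nabla^A)^*\nabla^A=\Delta+2g^{jk}A_j\p_k+\big(g^{jk}A_jA_k-d^*A\big),
\end{equation}
where $\Delta=-d^*d$. Put $P_{A,V}=i\p_t+\Delta_A+V$. Given $f\in C_c^\infty((0,T)\times\p M;\C^n)$, let $u$ solve
\begin{equation}\label{ibvp}
P_{A,V}u=0\ \text{ in }(0,T)\times M,\qquad u=f\ \text{ on }(0,T)\times\p M,\qquad u=0\ \text{ for small }t.
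\end{equation}
The Dirichlet-to-Neumann map is $\Lambda_{A,V}f=\nabla^A_\nu u|_{(0,T)\times\p M}$.

A \emph{gauge} is a smooth map $G:(0,T)\times M\to U(n)$ which equals $\Id$ on $(0,T)\times\p M$. It acts on pairs by
\[
(A,V)\longmapsto\big(G^{-1}AG+G^{-1}dG,\ G^{-1}VG+iG^{-1}\p_tG\big).
\]
This action conjugates $\nabla^A$ and $P_{A,V}$ by $G$, so it preserves $\Lambda_{A,V}$. The inverse problem asks whether two pairs with the same Dirichlet-to-Neumann map must be related by a gauge.

\subsection{History of the Problem}
For time-dependent electromagnetic potentials in Euclidean domains, uniqueness is due to Eskin \cite{Es} and H\"older stability to Kian and Soccorsi \cite{KS}. On simple manifolds, scalar coefficients were recovered in \cite{BD,Be} when they are independent of time, and in \cite{KT} when they are not.

The theorems proved here are due to Tetlow \cite{Te}, whose proof is the only earlier one we know. His hypotheses allow conjugate points, and he deals with them by means of Gaussian beams. These lead to an attenuated ray transform, whose kernel had been found by Paternain, Salo and Uhlmann \cite{PSU} on simple surfaces, and by the same authors with Zhou \cite{PSUZ} in higher dimensions. Gaussian beams are also the tool in later work on nonlinear Schr\"odinger equations on manifolds, such as \cite{LOSST,MPS}.

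Our argument draws on several older ideas. Probing a potential with fast, freely evolving wave packets is the method of Enss and Weder \cite{EW} in Euclidean inverse scattering, which Arians \cite{Ar} extended to magnetic fields. The short time scale that we use appears in \cite{BD}. That wave packets follow classical trajectories is well known, see for instance \cite{He}. We prove it by a Gr\"onwall estimate for the deviations in position and momentum, which is a Riemannian variant, for one trajectory, of an estimate of Golse and Paul \cite{GP}. Finally, we keep two short steps of \cite{Te}: a choice of gauge at the boundary, and the passage from scattering data to a ray transform, which goes back to \cite{PSU}.

\subsection{Geodesics and Parallel Transport}
Fix $t$. Parallel transport for $A(t)$ along a curve $\gamma$ is the unitary matrix $U_A(r)$ defined by
\[
U_A'+A(\gamma')U_A=0,\qquad U_A(0)=\Id.
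\]
Let $\p_+SM$ be the set of unit vectors $z$ based on $\p M$ with $g(z,\nu)<0$. Write $\gamma_z$ for the geodesic with initial velocity $z$, and $\ell(z)\in(0,\infty]$ for the first positive time at which it meets $\p M$. When $\ell(z)$ is finite, as it always is on a non-trapping manifold, the \emph{scattering data} are
\[
C_{A(t)}(z)=U_A(\ell(z)),
\]
with transport taken along $\gamma_z$. They are unchanged by a gauge. We call $\gamma_z:[0,\ell(z)]\to M$ \emph{non-tangential} if it is transverse to $\p M$ at its final point as well.

\subsection{Main Results}
\begin{theorem}\label{t1}
Let $(A_1,V_1)$ and $(A_2,V_2)$ be pairs with $\Lambda_{A_1,V_1}=\Lambda_{A_2,V_2}$. Then $C_{A_1(t)}(z)=C_{A_2(t)}(z)$ for all $t\in(0,T)$ and all $z\in\p_+SM$ with $\ell(z)<\infty$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that either
\begin{itemize}
\item[(i)] $m=2$ and $M$ is simple, or
\item[(ii)] $m\geq3$, $\p M$ is strictly convex, and $M$ carries a smooth strictly convex function.
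\end{itemize}
Then any two pairs with $\Lambda_{A_1,V_1}=\Lambda_{A_2,V_2}$ are related by a gauge.
\end{theorem}

The idea is to let a solution $w$ of the \emph{free scalar} equation, with frequency $1/h$, run along a geodesic $\gamma$ in a time of order $h$. At each instant $w$ is concentrated near a single point. A connection therefore acts on it, to leading order, as a matrix depending only on time, and $wU_Ac$ is an approximate solution for each $c\in\C^n$.

The function $w$ comes from the spectral theorem, and we never compute its shape. This removes the Fermi coordinates, the Riccati equation, the higher eikonal and transport equations, and the gluing and stationary phase arguments of \cite{Te}. Conjugate points and self-intersections need no attention. Moreover, equal boundary data force the two exact solutions to have equal $L^2$ norms, so in Green's formula we can put every derivative on the approximate solution. This removes the higher energy estimates and the interpolation.

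Apart from textbook facts, we quote only the ray transform theorem of \cite{PSU,PSUZ}. It enters in the last section, in the same role as in \cite{Te}, and is not used for Theorem \ref{t1}.

Section 2 contains the consequences of Green's formula, and Section 3 the wave packets. Theorem \ref{t1} is proved in Section 4 and Theorem \ref{t2} in Section 5.

\section{The Forward Problem}

We write $\pair{\cdot,\cdot}$ and $(\cdot,\cdot)$ for the inner products of $\C^n$ and $L^2(M;\C^n)$, both linear in the first entry, and $\norm{\cdot}$ for the $L^2(M)$ norm. Let $P=P_{A,V}$.

The solvability of \eqref{ibvp} is a case of the following standard fact \cite[Chapter 5, Theorem 5.3]{Pa}. Suppose that, on a compact time interval, the self-adjoint operators $H(t)$ have a common domain $D$, that $H(t)\psi$ is $C^1$ in $t$ for each $\psi\in D$, and that $F$ is $C^1$ in $t$. Then $(i\p_t+H)y=F$ has a unique $C^1$ solution with values in $D$ and zero initial value. Take $H=\Delta_A+V$ and $D=H^2\cap H^1_0$, let $\tilde f$ be a smooth extension of $f$ with the same support in time, and put $F=-P\tilde f$. Then $u=\tilde f+y$ solves \eqref{ibvp} and vanishes at all times before the support of $f$. By elliptic regularity it belongs to $C^1_tL^2_x\cap C_tH^2_x$.

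For any $u,v$ in this class, Green's formula reads
\begin{equation}\label{green}
(Pu,v)-(u,Pv)=i\frac{d}{dt}(u,v)+\int_{\p M}\Big(\pair{\nabla^A_\nu u,v}-\pair{u,\nabla^A_\nu v}\Big).
\end{equation}
If $u$ vanishes on $\p M$, the choice $v=u$ gives $\frac{d}{dt}\norm{u}^2=2\Imag(Pu,u)$, and hence
\begin{equation}\label{energy}
\norm{u(t)}\leq\norm{u(s)}+\int_s^t\norm{Pu(t')}\,dt',\qquad s\leq t.
\end{equation}

The Dirichlet-to-Neumann map is used only through the next statement, in which $P_j=P_{A_j,V_j}$.

\begin{proposition}\label{p1}
Suppose that $\Lambda_{A_1,V_1}=\Lambda_{A_2,V_2}$ and that $A_1(\nu)=A_2(\nu)$ on $(0,T)\times\p M$. Let $u_1,u_2$ solve \eqref{ibvp} for the two pairs, with the same $f$. Then $\norm{u_1(t)}=\norm{u_2(t)}$ for all $t$, and
\[
\int_0^T(u_1,P_1v)\,dt=\int_0^T(u_2,P_2v)\,dt
\]
for every smooth $v:(0,T)\times M\to\C^n$ with compact support in time.
\end{proposition}

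\begin{proof}
Apply \eqref{green} for $P_j$, first to $u_j,u_j$ and then to $u_j,v$. In both cases the hypotheses make the boundary integral independent of $j$. Integrating in time gives the two claims.
\end{proof}

\section{Construction of Wave Packets}

Extend $(M,g)$ to a closed connected Riemannian manifold $N$ of the same dimension, and extend all pairs smoothly to $(0,T)\times N$. Fix a smooth embedding $N\subset\R^K$, not necessarily isometric. Let $\gamma:I\to N$ be a geodesic, where $I=[r_0,r_1]$. On $I\times N$ define
\[
X(r,x)=x-\gamma(r)\in\R^K,\qquad Y(r,x)=\text{the Euclidean projection of $\gamma'(r)$ to }T_xN.
\]
Then $Y(r,\gamma(r))=\gamma'(r)$, and $\abs{X}$ is comparable to the distance from $x$ to $\gamma(r)$. Consequently, a smooth function or vector field which vanishes at all the points $(r,\gamma(r))$ is bounded by $C\abs{X}$. From now on $h>0$ is small, and constants do not depend on $h$ or on $r\in I$. Set
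\[
L=\p_r-\tfrac{ih}{2}\Delta .
\]

\begin{proposition}\label{p2}
There are smooth functions $w=w_h:I\times N\to\C$ with $Lw=0$ and $\norm{w(r)}_{L^2(N)}=1$ such that
\begin{equation}\label{conc}
\norm{wX}_{L^2(N)}+\norm{Z}_{L^2(N)}\leq C\sqrt h,\qquad\text{where }Z=h\nabla w-iwY.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left side of \eqref{conc} by $e(r)$. Take coordinates $y$ centred at $\gamma(r_0)$, a smooth real function $\psi$ whose gradient at that point is $\gamma'(r_0)$, and a non-zero $\beta\in C_c^\infty(\R^m)$. Put
\[
w(r_0)=\kappa\,e^{i\psi/h}\beta(y/\sqrt h),\qquad w(r)=e^{ih(r-r_0)\Delta/2}\,w(r_0),
\]
where $\kappa\asymp h^{-m/4}$ normalises $w(r_0)$ in $L^2(N)$. Then $w$ is smooth, $Lw=0$, and the norm of $w$ is conserved. On the support of $w(r_0)$, which has volume $O(h^{m/2})$, each of $X$, $\nabla\psi-Y$ and $h\nabla[\beta(y/\sqrt h)]$ is $O(\sqrt h)$. Thus $e(r_0)\leq C\sqrt h$.

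Let $L$ act also on complex vector fields, with $\Delta=-\nabla^*\nabla$ for the Levi-Civita connection. For $b=X$ or $b=Y$, the product rule and $h\nabla w=Z+iwY$ give
\[
L(wb)=w\,(\p_r+\nabla_Y)b-i\nabla_Zb-\tfrac{ih}{2}\,w\,\Delta b .
\]
At $(r,\gamma(r))$, the quantity $(\p_r+\nabla_Y)b$ is the covariant derivative of $b(r,\gamma(r))$ along $\gamma$. It is zero for $b=X$ because $X(r,\gamma(r))=0$, and for $b=Y$ because $\gamma$ is a geodesic. In both cases, therefore, $\abs{(\p_r+\nabla_Y)b}\leq C\abs{X}$. Next, Bochner's formula $\Delta\nabla w=\nabla\Delta w+\Ric(\nabla w)$ gives
\[
L(h\nabla w)=-\tfrac{ih}{2}\Ric(Z+iwY).
\]
Since $LZ=L(h\nabla w)-iL(wY)$, the last two displays yield the pointwise bound
\[
\abs{L(wX)}+\abs{LZ}\leq C\big(\abs{wX}+\abs{Z}+h\abs{w}\big).
\]
As $\Delta$ is symmetric on functions and on vector fields, the energy inequality \eqref{energy} holds for $L$ on $N$. Hence $e(r)\leq C\sqrt h+C\int_{r_0}^re(s)\,ds$, and Gr\"onwall's lemma proves \eqref{conc}.
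\end{proof}

Now let $\gamma:[0,\ell]\to M$ be non-tangential. Extend it to $I=[-\varepsilon,\ell+\varepsilon]$, with $\varepsilon$ so small that $\gamma(r)\notin M$ for $r\in I\setminus[0,\ell]$, and let $w$ be as above. Choose a real $\chi\in C_c^\infty((-\varepsilon,\ell+\varepsilon))$ equal to $1$ near $[0,\ell]$. Fix $t_0\in(0,T)$ and use $r$ as the time variable, by setting
\[
t=t_0+\tfrac12hr,\qquad L_{A,V}=\tfrac{h}{2i}P_{A,V}=\p_r-\tfrac{ih}{2}(\Delta_A+V).
\]
Both \eqref{energy} and Proposition \ref{p1} remain true with $r$ and $L_{A,V}$ in place of $t$ and $P_{A,V}$. For functions on $I\times M$, the symbol $O(h^k)$ will refer to the $L^2(M)$ norm, uniformly in $r$.

\begin{proposition}\label{p3}
As $h\to0$, $\norm{w(r)}$ tends to $1$ for $r\in(0,\ell)$ and to $0$ for $r\in I\setminus[0,\ell]$. Moreover, for any pair $(A,V)$ and any smooth $W:I\to\C^n$,
\begin{equation}\label{quasi}
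L_{A,V}(\chi wW)=\chi w\,(W'+aW)+O(\sqrt h),\qquad\text{where }a(r)=A(t_0)\big(\gamma'(r)\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{conc}, the $L^2$ norm of $w(r)$ on $\{\abs{X}\geq\delta\}$ is at most $C\sqrt h/\delta$. This gives the two limits. It also gives $\chi'w=O(\sqrt h)$, since $\gamma(r)$ stays away from $M$ on the support of $\chi'$. By \eqref{lap} and $Lw=0$,
\begin{align*}
L_{A,V}(wW)&=wW'-iA(h\nabla w)W+O(h)\\
&=w\big(W'+A(Y)W\big)-iA(Z)W+O(h).
\end{align*}
Since $\abs{A(Y)-a}\leq C(\abs{X}+h)$, formula \eqref{quasi} follows from \eqref{conc}.
\end{proof}

\section{Determination of the Scattering Data}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $\rho\in C^\infty(M;\R)$ with $\rho=0$ and $\nabla\rho=\nu$ on $\p M$. The gauge $\exp\big(\rho\,(A_2-A_1)(\nabla\rho)\big)$ has normal derivative $(A_2-A_1)(\nu)$ on $\p M$. After applying it to $(A_1,V_1)$, we have $A_1(\nu)=A_2(\nu)$ there, so Proposition \ref{p1} is available.

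Fix $t_0$ and a non-tangential geodesic $\gamma$, and keep the notation of Section 3. Write $L_j=L_{A_j,V_j}$ and $a_j=A_j(t_0)(\gamma')$, and let $U_j$ be parallel transport for $A_j(t_0)$ along $\gamma$. For $c_1,c_2\in\C^n$, put
\[
v_j=\chi\,w\,U_jc_j,
\]
extended by zero in time. Since $U_j'=-a_jU_j$, formula \eqref{quasi} gives
\begin{equation}\label{Lv}
L_jv_j=O(\sqrt h),\qquad L_1v_2=\chi w\,(a_1-a_2)U_2c_2+O(\sqrt h).
\end{equation}

Let $u_1$ and $u_2$ solve \eqref{ibvp} for the two pairs, \emph{both} with the boundary value $f=v_1|_{(0,T)\times\p M}$. The difference $u_1-v_1$ vanishes on $\p M$ and at $r=-\varepsilon$, so \eqref{energy} and \eqref{Lv} give $u_1=v_1+O(\sqrt h)$. By Proposition \ref{p3} and dominated convergence, it follows that
\begin{equation}\label{limit}
\lim_{h\to0}\int_I(u_1,\chi wW)\,dr=\int_0^\ell\pair{U_1c_1,W}\,dr
\end{equation}
for every smooth $W:I\to\C^n$. Proposition \ref{p1} shows first that $\norm{u_2}=\norm{u_1}\leq C$, and then that
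\[
\Big|\int_I(u_1,L_1v_2)\,dr\Big|=\Big|\int_I(u_2,L_2v_2)\,dr\Big|\leq C\sqrt h.
\]
Let $h\to0$ on the left, using \eqref{Lv} and \eqref{limit}. As $c_1,c_2$ are arbitrary and $U_1$ is unitary, we obtain
\begin{equation}\label{rayA}
\int_0^\ell U_1^{-1}(a_1-a_2)U_2\,dr=0.
\end{equation}
The integrand is the derivative of $U_1^{-1}U_2$. Thus \eqref{rayA} says precisely that $U_1(\ell)=U_2(\ell)$, which proves the theorem for non-tangential geodesics.

If $\p M$ is not strictly convex, $\gamma_z$ may be tangent to it at time $\ell(z)$. This case follows by approximation. The geodesic flow of $N$ is transverse to $\p_+SM$, so $(\zeta,r)\mapsto\gamma_\zeta(r)$ is a submersion from $\p_+SM\times\R$ to $N$. In particular this map is open, and by Sard's theorem $\gamma_\zeta$ is transverse to $\p M$ for almost every $\zeta$. We can therefore choose $(z_k,s_k)\to(z,\ell(z))$ with $\gamma_{z_k}$ transverse to $\p M$ and $\gamma_{z_k}(s_k)\notin M$. Then $\ell(z_k)<s_k$. Also $\liminf\ell(z_k)\geq\ell(z)$, because $\gamma_z$ enters $M$ transversally and stays in the interior until time $\ell(z)$. Hence $\ell(z_k)\to\ell(z)$, and the equality $C_{A_1(t_0)}(z_k)=C_{A_2(t_0)}(z_k)$ passes to the limit.
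\end{proof}

\section{Proof of Gauge Equivalence}

Under (i) or (ii), $M$ is non-trapping (see \cite[Section 2]{PSUZ}), and strict convexity of $\p M$ makes every $\gamma_z$ non-tangential. The following result is the case of zero Higgs field in \cite[Theorem 1.3]{PSU} and \cite[Theorem 1.6]{PSUZ}.

\begin{theorem}[\cite{PSU,PSUZ}]\label{t3}
Assume (i) or (ii). Let $B$ be a smooth $1$-form on $M$ with values in the skew-Hermitian $k\times k$ matrices. Let $q$ be a smooth function and $\alpha$ a smooth $1$-form on $M$, both with values in $\C^k$. If
\[
\int_0^{\ell(z)}U_B^{-1}\big(q(\gamma_z)+\alpha(\gamma_z')\big)\,dr=0\qquad\text{for all }z\in\p_+SM,
\]
then $q=0$ and $\alpha=dp+Bp$ for some $p\in C^\infty(M;\C^k)$ vanishing on $\p M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t2}]
For fixed $t$, let $B$ act on $S\in\C^{n\times n}$ by $BS=A_1S-SA_2$. This is skew-Hermitian for the Hilbert--Schmidt inner product. Along any curve, differentiation shows that
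\begin{equation}\label{UB}
U_BS=U_{A_1}SU_{A_2}^{-1},\qquad\text{and so}\qquad U_B^{-1}S=U_{A_1}^{-1}SU_{A_2}.
\end{equation}
By Theorem \ref{t1}, in the form \eqref{rayA}, we can apply Theorem \ref{t3} with $q=0$ and $\alpha=A_2-A_1$. We get $A_2-A_1=dp+Bp$, so $G=\Id+p$ satisfies
\[
dG+A_1G-GA_2=0,\qquad G|_{\p M}=\Id .
\]
Thus $G$ is parallel for $B$. By \eqref{UB}, $G(t,x)$ is the final value of $U_{A_1}U_{A_2}^{-1}$ along any piecewise smooth path from $\p M$ to $x$, and in particular it is unitary. For $x$ near a given point $x_0$, take a fixed path to $x_0$ followed by the coordinate segment from $x_0$ to $x$. Smooth dependence of ordinary differential equations on parameters then shows that $G$ is smooth in $(t,x)$. Hence $G$ is a gauge which takes $A_1$ to $A_2$.

Apply this gauge to $(A_1,V_1)$. We now have $A_1=A_2=A$, and must show that $Q=V_1-V_2$ vanishes. Fix $t_0$ and $\gamma=\gamma_z$, and take $u_j,v_j$ as in Section 4. This time $L_1-L_2=-\frac{ih}{2}Q$, so
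\[
L_2(u_1-u_2)=\tfrac{ih}{2}Qu_1=O(h).
\]
Since $u_1-u_2$ vanishes initially and on $\p M$, \eqref{energy} gives $u_1-u_2=O(h)$. By Proposition \ref{p1} and \eqref{Lv},
\[
\frac h2\Big|\int_I(u_1,Qv_2)\,dr\Big|
=\Big|\int_I\big(u_1,(L_1-L_2)v_2\big)\,dr\Big|
=\Big|\int_I(u_2-u_1,L_2v_2)\,dr\Big|\leq Ch^{3/2}.
\]
By \eqref{conc}, $Qv_2=\chi w\,Q(t_0,\gamma(r))U_Ac_2+O(\sqrt h)$. Dividing by $h$ and using \eqref{limit}, we find that
\[
\int_0^{\ell(z)}U_A^{-1}\,Q(t_0,\gamma_z(r))\,U_A\,dr=0\qquad\text{for all }z\in\p_+SM.
\]
In view of \eqref{UB}, Theorem \ref{t3} applies with $q=Q(t_0,\cdot)$ and $\alpha=0$. It gives $Q(t_0,\cdot)=0$ for every $t_0\in(0,T)$, which completes the proof.
\end{proof}

\end{document}
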